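\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Optimal trade-offs between transfers, parallelism and distance\\
in circuit mapping for neutral atom quantum computers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Neutral atom quantum computers (NAQC) run a circuit by carrying atoms between gate stages. Each atom transfer costs fidelity, and each parallel transfer operation (PTO) costs time. Graph matchings give a lower bound $\lambda_q$ on the number of transfers, but the number of PTOs needed at or near this bound has been left to heuristics. We determine it. For every circuit on $N$ qubits and every integer $t\geq1$, a randomized polynomial-time mapper uses $t\lambda_q$ transfers and $O(tN^{1/(t+1)})$ PTOs per transition on a layout of $O(N)$ traps. In particular, with one spare trap per two-qubit site, the bound $\lambda_q$ is reached exactly with $O(\sqrt N)$ PTOs per transition. For $t\leq\log_2N$, we prove a matching lower bound for almost every circuit of at least logarithmic depth, whatever the placement and the trap layout. We also find the cost of keeping the moves short. At $\lambda_q$ transfers, a mean travel distance $\ell$ between $N^{1/2}$ and $N^{3/4}$ costs $N\ell^{-2/3}$ PTOs per transition, up to a factor $(\log N)^{1/3}$. On a compact square grid, a fixed $t\geq2$ costs $N^{1/t}$ PTOs per transition, up to a factor $\log N$. The constructions cover zoned architectures and multi-qubit gates.
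\end{abstract}

\section{Introduction}

NAQC platforms obtain their connectivity by transporting atoms with optical tweezers \cite{Bluvstein22,Bluvstein24}. The tweezers are steered by acousto-optic deflectors (AODs), whose rows and columns cannot cross. Several atoms can therefore travel together only if they keep their relative order, and such a collective move is called a PTO. A \emph{mapper} chooses the positions of the qubits and the moves between them. Its output is judged by the number of transfers, the number of PTOs and the traveled distance.

Most mappers treat these costs heuristically. Enola \cite{Enola} builds PTOs as independent sets of a conflict graph. ZAC \cite{ZAC} adds qubit reuse through bipartite matchings, and the MQT mappers \cite{MQT,MQT2} take AOD conflicts into account during placement. More recently, NEAT \cite{NEAT} lets conflicting atoms advance to waypoints, and Dong et al.\ \cite{Dong} schedule the gates between two given rows by a partition into increasing subsequences. Gentil, Lous and Todri-Sanial \cite{GLT} proved that maximum weighted matchings give a lower bound $\lambda_q$ on the transfers of any scheduled circuit. Their mapper uses $\lambda_q+N_C$ transfers, where $N_C$ counts cyclic dependencies between moves. Its PTO count comes from a genetic algorithm and a greedy grouping, without a guarantee. They observe a trade-off between distance and PTO count in their benchmark, and they remark that additional transfers might reduce the PTO count.

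Rigorous results on parallelism exist for routing a prescribed permutation. Xu et al.\ \cite{Xu} permute a row in $O(\log N)$ steps. Constantinides et al.\ \cite{Const} prove that a two-dimensional array needs $\Theta(\log N)$ steps when any subset of atoms can be picked up, and Courtney \cite{Courtney} obtains logarithmic depth for routing by matchings on expander overlays. These protocols may move each atom a logarithmic number of times. The known guarantees thus concern either few transfers or few PTOs, and say nothing about the two together.

In this work, we give matching upper and lower bounds for the joint problem. Section~\ref{sec:model} describes the model and Section~\ref{sec:graph} recalls the bound $\lambda_q$. Section~\ref{sec:encoding} introduces a random placement that makes every transition of every circuit look random. In Section~\ref{sec:pto} we build the PTOs and state the three trade-off theorems. Section~\ref{sec:results} compares them with earlier work. The proofs are in the appendices.

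\section{NAQC Model And Algorithm Overview}
\label{sec:model}

We adopt the transport model of \cite{GLT}. An atom rests in a \emph{slot}, which is a point of the plane. Slots are grouped into disjoint \emph{sites}, and each site belongs to one of $N_Z$ zones. The slots of a site with center $z$ have the form $z+f$, where the \emph{offset} $f$ belongs to a fixed finite set $F$. Atoms interact only within a site. A layout is a \emph{lattice device of side $L$} if its centers and slots lie in $\{1,\dots,L\}^2$.

A \emph{transfer} $a\to b$ carries one atom from slot $a$ to a different slot $b$. Two transfers $a\to b$ and $a'\to b'$ are \emph{compatible} if
\begin{equation}
\label{eq:aod}
\sgn(a_x-a'_x)=\sgn(b_x-b'_x)
\quad\text{and}\quad
\sgn(a_y-a'_y)=\sgn(b_y-b'_y).
\end{equation}
A PTO is a set of pairwise compatible transfers of distinct atoms, after which no slot holds two atoms. As in \cite{GLT}, there is free travel space between the slots. By \eqref{eq:aod}, a PTO preserves the lexicographic order of the atoms that it carries.

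A \emph{scheduled circuit} has $N$ qubits and stages $s_0,\dots,s_D$, with $D\geq1$. Each stage partitions the qubits into \emph{instructions} of at most $r$ qubits, where $r\geq2$, and assigns a zone to each instruction. An idle qubit is an instruction by itself. Transition $i$ leads from $s_i$ to $s_{i+1}$.

A \emph{mapping} consists of a placement for $s_0$ and a sequence of PTOs for each transition. At each stage, the qubits of an instruction must share a site of the correct zone, and different instructions must use different sites. We write $T$ for the total number of transfers, $\Delta$ for their total Euclidean length, $P$ for the total number of PTOs, and $P_i$ for the number of PTOs in transition $i$. The parameters $r$, $N_Z$ and $F$ are treated as constants.

Our mapper has three steps. It decides which qubits stay in place by the matchings of \cite{GLT}. It then draws the sites at random. Finally, it routes the other qubits in a chosen number $t$ of passes.

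The constructions use sites with $2r-1$ slots, at offsets $(0,0),\dots,(2r-2,0)$, with centers on a square lattice of constant pitch larger than $2r-2$. Any $r$ atoms of a site are assumed to be within interaction range. For two-qubit gates this means three slots instead of two. At a spacing of $2\,\mu$m they span $4\,\mu$m, which is within the range quoted in \cite{GLT}. Proposition~\ref{prop:spare} treats sites without spare slots. A \emph{parking slot} is a site with a single slot, used only during transitions.

\section{Graph Representation}
\label{sec:graph}

Let $H_i$ be the bipartite graph whose vertices are the instructions of $s_i$ and $s_{i+1}$. Two instructions are joined if they have the same zone and share a qubit, and the weight of the edge is the number of shared qubits. Let $\mathcal M_i$ be a maximum weighted matching of $H_i$, with weight $\omega(\mathcal M_i)$, and set
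\begin{equation}
\lambda_i=N-\omega(\mathcal M_i),\qquad \lambda_q=\sum_{i=0}^{D-1}\lambda_i .
\end{equation}

\begin{theorem}[Gentil, Lous and Todri-Sanial {\cite[Appendix A]{GLT}}]
\label{thm:glt}
Every mapping moves at least $\lambda_i$ atoms in transition $i$. Hence $T\geq\lambda_q$.
\end{theorem}

The reason is that the edges carrying an unmoved qubit form a matching, since an instruction occupies a single site.

Our upper bounds hold for all circuits. The lower bounds concern the following standard family.

\begin{definition}
For $N=2n$, let $\cR(N,D)$ be the family of circuits in which each of the $D+1$ stages consists of $n$ two-qubit instructions, all in one zone. We identify such a circuit with its sequence of pairings. A statement holds for \emph{almost every circuit} if, for all sufficiently large $N$ and all $D\geq\log_2N$, it fails for at most a fraction $2^{-nD}$ of $\cR(N,D)$.
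\end{definition}

These circuits have $N_g=n(D+1)$ two-qubit gates, and $\lambda_q\leq nD$ by Lemma~\ref{lem:fixed}. Their number is
\begin{equation}
\label{eq:count}
|\cR(N,D)|=\big((N-1)!!\big)^{D+1}\geq(n!)^{D+1}\geq(n/e)^{N_g}\geq(N/6)^{N_g}.
\end{equation}

\section{Qubit Mapping Encoding}
\label{sec:encoding}

The edges of $\mathcal M_0,\dots,\mathcal M_{D-1}$ link the instructions into paths, called \emph{sticks} in \cite{GLT}. An unmatched instruction is a stick of length one. All instructions of a stick use the same site, and the qubits on its edges do not move. The mapper of \cite{GLT} searches for good stick positions. We choose them at random.

A stick is \emph{involved} in transition $i$ if it contains an instruction of $s_i$ or $s_{i+1}$. In each zone, we give the sticks labels in $\{1,\dots,2N\}$ so that sticks involved in a common transition have different labels. We then send the labels to the sites of the zone by a uniformly random injection, independently for each zone. This choice is made once for the whole circuit.

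A \emph{move} is the change of position of one qubit between two consecutive stages. It may later be carried out by several transfers. Set $\chi=(4r-5)N_Z^2$.

\begin{lemma}
\label{lem:place}
Suppose that each zone has $S\geq4N$ sites with $2r-1$ slots. The labels and the slots can be chosen in polynomial time so that every transition $i$ has the following properties.
\begin{enumerate}
\item There are exactly $\lambda_i$ moves, and each ends in a slot that is empty when the transition begins.
\item The moves split into at most $\chi$ \emph{groups}, which do not depend on the random injections. A group has one source zone and one target zone. Its source and target sites are all distinct, and they are uniformly distributed subject to these conditions.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:place}. By the first property, no move waits for another, so $N_C=0$. By the second, it suffices to route a constant number of random sets of moves.

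\section{Parallel Transfer Operations}
\label{sec:pto}

We start with the \emph{row layout}. Each zone contains a horizontal row of $4N$ sites, and there are two further rows of $N$ parking slots. Expectations below are over the random injections, for a fixed circuit.

\begin{theorem}[Transfers against PTOs]
\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] For every scheduled circuit and every integer $t\geq1$, the mapper produces a mapping on the row layout with $T=t\lambda_q$ and
\begin{equation}
\E P_i\leq\chi\,(2t+4)\,\big\lceil\lambda_i^{1/(t+1)}\big\rceil
\end{equation}
for every $i$. For $t=1$, it also satisfies $\E P_i\leq2\sqrt{\chi\lambda_i}$.
\item[(b)] There is a constant $c_0>0$, depending only on $|F|$, with the following property. Let $\tau$ be real with $1\leq\tau\leq\log_2N$. For almost every circuit, every mapping on any layout with $T\leq\tau\lambda_q$ has
\begin{equation}
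P\geq c_0\,D\,\tau N^{1/(\tau+1)}.
\end{equation}
\end{enumerate}
\end{theorem}

The mapper runs in polynomial time. By Markov's inequality, an expected number of at most two draws gives a mapping whose total $P$ is at most twice the sum of the bounds in (a). The same applies to the constructions below.

Part (a) is a merge sort. Between two rows, a PTO is an increasing subsequence, so sorting with PTOs resembles sorting with parallel queues \cite{Tarjan}. With $O(k)$ PTOs, one pass can merge $k$ sorted runs. The first pass does better, because a random block of $k^2$ atoms splits into $O(k)$ increasing subsequences. Hence $t$ passes sort $k^{t+1}$ atoms. Random orderings were used for a similar purpose in book and queue layouts of graphs \cite{Malitz,DW}.

Part (b) is a counting argument. Suppose there are $k$ PTOs per transition. Naming a PTO at both ends of each transfer costs $2\log k$ bits per transfer, which only gives $k\gtrsim N^{1/(2\tau)}$. We describe a mapping with about $\log k$ bits per transfer and $\log k$ bits per gate. A random gate carries about $\log N$ bits, so $k^{\tau+1}\gtrsim N$. The description treats the mapping as a heap of pieces in the sense of Viennot \cite{Viennot}. Related counting bounds for graph layouts are due to Malitz \cite{Malitz} and Wood \cite{Wood}, and Balogh and Salazar \cite{BS} sharpened the exponent for book embeddings in a comparable way. Our proof allows the layout to be designed for the circuit. It also allows any rescheduling that keeps the order of the gates on each qubit.

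On the row layout, atoms travel distances of order $N$. To shorten the moves we use the \emph{strip layout}, in which each zone is a chain of square arrays placed corner to corner along the diagonal. Atoms in different squares have the same order along both axes, so the strip behaves as a row at large scales.

\begin{theorem}[Distance against PTOs]
\label{thm:dist}
Let $N^{1/2}\leq\ell\leq N^{3/4}$.
\begin{enumerate}
\item[(a)] For every scheduled circuit, the mapper produces a mapping on a strip layout of $O(N)$ sites with $T=\lambda_q$, in which every transfer has length $O(\ell)$ and
\begin{equation}
\E P_i=O\big(N\ell^{-2/3}(\log N)^{1/3}\big).
\end{equation}
For $\ell=N^{3/4}$, it satisfies $\E P_i=O(\sqrt N)$.
\item[(b)] For almost every circuit, every mapping on a lattice device of side at most $N^2$ with $T=\lambda_q$ and $\Delta\leq\ell\lambda_q$ has
\begin{equation}
P=\Omega\big(DN\ell^{-2/3}\big).
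\end{equation}
The same bound holds for the mappings of \cite{GLT}, which use one additional transfer per cycle, if $\Delta\leq\ell\lambda_q$.
\end{enumerate}
\end{theorem}

By Theorem~\ref{thm:main}(b), distances beyond $N^{3/4}$ bring no further gain in order of magnitude. At the other end, $\ell=\sqrt N$ is the usual compact grid, and the cost is $N^{2/3}$ PTOs per transition up to the logarithmic factor. The next theorem adds further transfers on that grid.

\begin{theorem}[Compact grids]
\label{thm:square}
Fix an integer $t\geq2$.
\begin{enumerate}
\item[(a)] For every scheduled circuit, the mapper produces a mapping on a lattice device of side $O(\sqrt N)$ with $T=t\lambda_q$ and $\E P_i=O(N^{1/t}\log N)$.
\item[(b)] For almost every circuit, every mapping on a lattice device of side $O(\sqrt N)$ with $T\leq t\lambda_q$ has $P=\Omega(DN^{1/t})$.
\end{enumerate}
\end{theorem}

Finally, a spare slot is necessary to reach $\lambda_q$ exactly, but it is not needed for the $\sqrt N$ scaling.

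\begin{proposition}
\label{prop:spare}
\leavevmode
\begin{enumerate}
\item[(a)] If sites have at most two slots, no circuit of $\cR(N,D)$ with $\lambda_q>0$ has a mapping with $T=\lambda_q$.
\item[(b)] On the row layout with only $r$ slots per site, for every scheduled circuit and every integer $h\geq1$, there is a randomized mapping with $T\leq(1+1/h)\lambda_q+N_C$ and $\E P_i\leq\chi+2\sqrt{\chi h\lambda_i}$. Here $N_C$ is the number of cycles of the chosen placement, as in \cite{GLT}.
\end{enumerate}
\end{proposition}

The upper bounds are proved in Appendix~\ref{app:upper}, and the lower bounds in Appendices~\ref{app:heap} and~\ref{app:grid}.

\section{Results and Comparison}
\label{sec:results}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\hline
Transfers & Geometry & Lower bound & Upper bound\\
\hline
$\lambda_q$ & free & $\sqrt N$ & $\sqrt N$\\
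$t\lambda_q$, $t\leq\log_2N$ & free & $tN^{1/(t+1)}$ & $tN^{1/(t+1)}$\\
$\lambda_q$ & mean distance $O(\ell)$ & $N\ell^{-2/3}$ & $N\ell^{-2/3}(\log N)^{1/3}$\\
$t\lambda_q$, fixed $t\geq2$ & side $O(\sqrt N)$ & $N^{1/t}$ & $N^{1/t}\log N$\\
\hline
\end{tabular}
\caption{PTOs per transition, up to constant factors, for integer $t$ and $N^{1/2}\leq\ell\leq N^{3/4}$. Upper bounds hold for every circuit and lower bounds for almost every circuit.}
\label{tab}
\end{table}

Table~\ref{tab} collects the bounds. Compared with \cite{GLT}, the transfer count $\lambda_q+N_C$ becomes exactly $\lambda_q$. The PTO count, for which only the trivial bound of one PTO per transfer was available, becomes $O(\sqrt N)$ per transition. The constant is small for two-qubit gates in one zone, where $\chi=3$. For instance, with full stages on $1000$ qubits, Theorem~\ref{thm:main}(a) bounds the expected count by $2\sqrt{1500}<78$ PTOs for up to $500$ transfers.

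The two trade-offs raised in \cite{GLT} are both confirmed. A second transfer per moving atom lowers the PTO count from $N^{1/2}$ to $N^{1/3}$, and a third lowers it to $N^{1/4}$. The tension between distance and parallelism is intrinsic: by Theorem~\ref{thm:dist}(b), no choice of stick positions removes it.

Compared with the routing protocols of \cite{Xu,Const}, Theorem~\ref{thm:main} recovers $O(\log N)$ PTOs at $t\approx\log N$ and gives the optimal order for every smaller integer $t$. It also shows that $O(\log N)$ PTOs per transition require $\Omega(\lambda_q\log N)$ transfers, even when the placement is free. The exponent $1/(t+1)$ is out of reach for a router that must accept any prescribed permutation. To reverse a row, any two atoms must take part in different sets of PTOs. With at most $t$ transfers per atom, this forces $\sum_{j\leq t}\binom Pj\geq N$, hence $P=\Omega(N^{1/t})$.

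Condition \eqref{eq:aod} assumes that atoms at unwanted crossings of AOD rows and columns can be left behind, as with the selective transfers of \cite{Const}. Theorem~\ref{thm:main}(a) does not need this ability, since each of its PTOs uses one AOD row. Neither does Theorem~\ref{thm:dist}(a) at $\ell=N^{3/4}$, since its PTOs take at most one atom per square and the unwanted crossings fall outside the strip. The lower bounds remain valid without selective transfers. They apply to relaxed routers \cite{MQT2,NEAT} only after each movement is split into order-preserving steps.

The results are analytic, and we report no benchmark. Structured circuits can need far fewer PTOs than random ones, so on a given instance a heuristic mapper may do better than our placement. The PTO count is also not the execution time, which depends on the lengths of the moves.

\section{Conclusion}

We determined, up to a constant factor, how many PTOs are needed to map a generic circuit with a budget of $t\lambda_q$ transfers: $\Theta(tN^{1/(t+1)})$ per transition for every integer $t\leq\log_2N$. Up to logarithmic factors, we also determined the cost of short moves at the minimum number of transfers, and the cost of a compact grid at any fixed integer budget. The upper bounds come from a single random placement of the sticks and require no search.

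Three questions remain. The logarithmic gaps in Theorems~\ref{thm:dist} and~\ref{thm:square} may be removable. The lower bound of Theorem~\ref{thm:main} holds for fractional budgets, but our construction needs an integer. For $t\geq2$, we have not determined the optimum on layouts between the compact grid and the row.

\appendix

\section{Graph Theory Of Stick Placement}
\label{app:place}

\begin{proof}[Proof of Lemma~\ref{lem:place}]
The transitions in which a stick is involved form an interval. At most $2N$ sticks are involved in any transition, because each stage has at most $N$ instructions. Greedy coloring of the intervals, in order of their left ends, therefore needs at most $2N$ labels. Two instructions of one stage belong to different sticks involved in a common transition, so they receive different sites.

Put the qubits of each instruction of $s_0$ in distinct slots of its site. In transition $i$, keep the qubits on the edges of $\mathcal M_i$ in their slots. Each of the other $\lambda_i$ qubits passes to a different stick involved in the transition, hence to a different site. If the target stick starts at $s_{i+1}$, its site is empty. Otherwise one of its qubits stays, so at most $r-1$ qubits arrive, while at least $(2r-1)-r=r-1$ of its slots are empty. In both cases the arriving qubits can be given distinct empty slots. This proves the first property.

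View the moves as the edges of a loopless multigraph whose vertices are the pairs (zone, label). A stick that continues through the transition has degree at most $2(r-1)$. Any other stick has degree at most $r\leq2(r-1)$. Greedy edge coloring thus splits the moves into at most $4r-5$ matchings. Splitting these by source zone and target zone gives at most $\chi$ groups. The groups depend only on the labels, and the endpoints within a group are distinct vertices. Their images under the random injections have the stated distribution.
\end{proof}

We use the second property in two ways. First, if the sites lie in rows, the permutation that sends source ranks to target ranks is uniform, for a group and for any fixed subset of it. Second, take $s\leq N$ moves of a group and sets $Y_1,\dots,Y_s$ of pairs (source site, target site). A given assignment of the $2s$ sites has probability at most $(S-2N)^{-2s}\leq(2/S)^{2s}$. Hence
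\begin{equation}
\label{eq:prod}
\Pr[\text{move $j$ lies in $Y_j$ for all $j$}]\leq\prod_{j=1}^s\frac{4|Y_j|}{S^2}.
\end{equation}

\begin{lemma}
\label{lem:fixed}
A circuit of $\cR(N,D)$ has $\lambda_i\leq n$ for all $i$. In a mapping with $T=\lambda_q$, all stages use the same set $X$ of $n$ sites. Each transition is given by a permutation of $X$: every site that is not a fixed point sends one atom to its image in a single transfer, and no other atom moves.
\end{lemma}

\begin{proof}
Every vertex of $H_i$ has total weight $2$. The components of $H_i$ are therefore single edges of weight $2$ and even cycles with unit weights. Every maximum weighted matching is perfect, so $\lambda_i\leq n$.

If $T=\lambda_q$, Theorem~\ref{thm:glt} is an equality in every transition. The unmoved atoms are then exactly those on a maximum weighted matching, and each other atom is transferred once. Since the matching is perfect, every site keeps an atom and no new site is used. A site that loses one atom receives one from another site.
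\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spare}(a)]
Suppose $T=\lambda_q>0$, and consider the first nonempty PTO. By Lemma~\ref{lem:fixed}, its targets are slots of $X$, all of which are occupied. The PTO must therefore permute the slots that it vacates. It preserves their lexicographic order, so this permutation is the identity, a contradiction.
\end{proof}

\section{PTO Sequences}
\label{app:upper}

We use two classical facts. By Dilworth's theorem \cite{Dilworth}, a finite partial order splits into as many chains as the size of its largest antichain, and the chains can be found in polynomial time by bipartite matching. In particular, a permutation splits into as many increasing subsequences as the length of its longest decreasing subsequence. For a uniform permutation of $m$ elements, this length has expectation at most $2\sqrt m$ \cite{Pilpel}.

We also note that if $a\geq1$ and $\Pr[Z\geq s]\leq a2^{-s}$ for all integers $s\geq s_0$, then the integer variable $Z$ has $\E Z\leq s_0+\log_2a+O(1)$. Unless stated otherwise, the groups of a transition are routed one after another.

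\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Number the $m$ atoms of a group from left to right, and let $\pi(j)$ be the rank of the target of atom $j$. The permutation $\pi$ is uniform. Transfers from one row to one row are compatible exactly when they preserve the left-to-right order.

For $t=1$, each increasing subsequence of $\pi$ is a PTO, because all target slots are empty. The group needs at most $2\sqrt m$ PTOs in expectation. The group sizes add up to $\lambda_i$, so the Cauchy--Schwarz inequality gives $\E P_i\leq2\sqrt{\chi\lambda_i}$.

For general $t$, put $k=\lceil m^{1/(t+1)}\rceil$. For $1\leq p\leq t$, a \emph{level-$p$ block} is a set of atoms $j$ with the same value of $\lceil j/k^{p+1}\rceil$. After pass $p$, the atoms will be ordered first by their level-$p$ block and then by $\pi$. The passes $p<t$ place the atoms in this order in the two parking rows alternately. The row being filled is empty when the pass begins. There is only one level-$t$ block, so pass $t$ can end in the target slots. Each atom is transferred exactly $t$ times.

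In pass $1$, split each level-$1$ block into a minimum number of increasing subsequences of $\pi$. The $d$-th PTO carries the $d$-th subsequence of every block. It preserves the order inside each block and between blocks. The number $Z$ of PTOs is the largest length of a decreasing subsequence inside one block. There are at most $k^{t-1}\leq4^{(t-1)k}$ blocks, each of at most $k^2$ atoms. For $s\geq6k$,
\[
\Pr[Z\geq s]\leq k^{t-1}\binom{k^2}{s}\frac1{s!}
\leq k^{t-1}\Big(\frac{ek}{s}\Big)^{2s}\leq4^{(t-1)k-s}.
\]
Summing over $s\geq(t+5)k$ gives less than $1$, so $\E Z\leq(t+5)k$.

In pass $p\geq2$, each level-$p$ block consists of at most $k$ blocks of level $p-1$. The $d$-th PTO carries the $d$-th of these from every level-$p$ block. Two of its atoms in the same level-$p$ block are ordered by $\pi$ before and after the pass. Two of its atoms in different level-$p$ blocks are ordered by these blocks before and after the pass. So $k$ PTOs suffice.

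The group needs at most $(t+5)k+(t-1)k=(2t+4)k$ PTOs in expectation. There are at most $\chi$ groups, and each has $m\leq\lambda_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spare}(b)]
Keep the labels and the groups. Give the qubits arriving at a site distinct slots not held by a staying qubit. Choose these slots by their offsets, independently of the random injections. The moves form a digraph on the slots with in-degree and out-degree at most one, hence a union of paths and cycles. Mark one move in each cycle. In each remaining path, mark every $h$-th move. This marks at most $\lambda_i/h$ moves in addition to one per cycle, and the unmarked paths have fewer than $h$ moves.

First carry the marked atoms of each group to a separate interval of a parking row, keeping their order. This takes at most $\chi$ PTOs. In round $j=1,\dots,h-1$, perform the $j$-th move from the end of each unmarked path. In round $h$, carry the parked atoms to their targets. Every target is empty when its round begins, and only marked atoms are transferred twice. The rounds split the groups into at most $\chi h$ fixed subsets of total size $\lambda_i$, each with a uniform permutation. The argument for $t=1$ above bounds their expected cost by $2\sqrt{\chi h\lambda_i}$.
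\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dist}(a)]
Let $Q$ be the largest power of two not exceeding $\ell^2/N$, so that $1\leq Q\leq\sqrt N$. Let $w$ be the smallest power of two with $Qw^2\geq4N$. In units of the lattice pitch, a zone has the $S=Qw^2$ sites
\[
(qw+u,\;qw+v),\qquad 0\leq q<Q,\quad 0\leq u,v<w.
\]
We call $q$ the square of the site. The zones follow one another along the diagonal. We have $S=O(N)$ and $Qw\leq4\sqrt{NQ}\leq4\ell$, so all distances are $O(\ell)$. Every move is performed by one transfer. We give two ways to split a group into PTOs.

\emph{First method.} Say that one move precedes another if both its source square and its target square are strictly smaller. Comparable moves satisfy \eqref{eq:aod}, so every chain is a PTO. Sort an antichain by increasing source square, breaking ties by decreasing target square. The target squares then never increase. The pairs (source square, target square) thus lie on a monotone staircase of $2Q-1$ cells in a $Q\times Q$ table, and there are at most $4^Q$ staircases. A staircase contains at most $2Qw^4$ pairs of sites. By \eqref{eq:prod}, the size $Z$ of the largest antichain satisfies
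\[
\Pr[Z\geq s]\leq4^Q\binom Ns\Big(\frac8Q\Big)^s\leq4^Q2^{-s}
\qquad\text{for } s\geq16eN/Q.
\]
The expected number of PTOs is $O(Q+N/Q)=O(N/Q)$. For $\ell=N^{3/4}$ this is $O(\sqrt N)$. If $Q^2\log_2N>N$, it is $O(N^{2/3}Q^{-1/3}(\log N)^{1/3})$.

\emph{Second method.} Suppose $Q^2\log_2N\leq N$. Let $\gamma$ be the largest power of two with $Q^2\gamma^3\log_2N\leq N$. Then $\gamma\leq w$, and $\mu=N/(Q^2\gamma^3)$ satisfies $\log_2N\leq\mu<8\log_2N$. Cut each square into $\gamma\times\gamma$ equal cells. A move goes from a cell $(q,\alpha,\beta)$ to a cell $(q',\alpha',\beta')$, where $\alpha$ is the column and $\beta$ the row of the cell in its square. Define its \emph{class} as $(q'-q,\alpha'-\alpha,\beta'-\beta)$, its \emph{$x$-key} as $(q,\alpha)$ and its \emph{$y$-key} as $(q,\beta)$.

Take two moves of one class with different $x$-keys. Their sources are strictly ordered along $x$ by the lexicographic order of these keys. The pairs $(q',\alpha')$ are the keys shifted by a common vector, so the targets have the same strict order. The same holds along $y$. Hence two moves of one class are compatible if they share neither key.

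Let $Z$ be the largest number of moves that have the same class and a common key. In a class, each move shares a key with at most $2(Z-1)$ others, so greedy coloring splits the class into at most $2Z$ PTOs. There are at most $8Q\gamma^2$ classes and $2Q\gamma$ keys. A class and a key leave $w^2/\gamma$ source sites, and at most $w^2/\gamma^2$ target sites for each source. By \eqref{eq:prod},
\[
\Pr[Z\geq s]\leq16Q^2\gamma^3\binom Ns\Big(\frac4{Q^2\gamma^3}\Big)^s
\leq16N\Big(\frac{4e\mu}s\Big)^s\leq16N\,2^{-s}
\qquad\text{for } s\geq8e\mu.
\]
Thus $\E Z=O(\log N)$, and the expected number of PTOs is
\[
O(Q\gamma^2\log N)=O\big(N^{2/3}Q^{-1/3}(\log N)^{1/3}\big).
\]
In both cases, substituting $Q>\ell^2/(2N)$ and summing over the groups gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:square}(a)]
We use digit-fixing routing, in the manner of Valiant and Brebner \cite{VB}. Each zone is a $w\times w$ array, where $w=2^b$ and $4N\leq S=w^2<16N$. Two parking arrays have the same shape and pitch. The address of a site consists of the $b$ bits of its column followed by the $b$ bits of its row. Cut it into $t$ consecutive segments of at most $\lceil2b/t\rceil$ bits. After pass $p$, an atom is at the address made of the first $p$ segments of its target and the remaining segments of its source. The passes $p<t$ end in the two parking arrays alternately, and pass $t$ ends in the target slot.

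Let $Z$ be the largest number of atoms of a group that have the same address after the same pass $p<t$. A given address and pass correspond to $S$ pairs of sites. By \eqref{eq:prod},
\[
\Pr[Z\geq s]\leq tS\binom Ns\Big(\frac4S\Big)^s\leq\frac{tS}{s!},
\]
so $\E Z=O(\log N)$. Greedy coloring with $tZ$ colors ensures that atoms of one color never need the same parking slot in the same pass. Route the colors one after another.

Within a pass, transfers with the same displacement vector form a PTO. The pass changes $b_1$ consecutive bits of the column and $b_2$ consecutive bits of the row, where $b_1+b_2\leq\lceil2b/t\rceil$. Including the slot offsets, there are at most $(2r-1)2^{b_1+b_2+2}=O(N^{1/t})$ displacement vectors. A group therefore needs $O(t^2N^{1/t}\log N)$ PTOs in expectation.
\end{proof}

\section{Counting Mappings On Any Layout}
\label{app:heap}

Write $c=|F|$, and let $\binom a{\leq b}$ be the number of subsets of size at most $b$ of a set of size $a$. We use
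\begin{equation}
\label{eq:binom}
\binom a{\leq b}\leq\binom{a+b}b\leq\big(e(1+a/b)\big)^b.
\end{equation}
Since $D\geq\log_2N$, we also have $N^N\leq4^{nD}\leq4^{N_g}$.

An \emph{execution} of a circuit of $\cR(N,D)$ is an initial placement followed by a sequence of PTOs and gates. A gate acts on two atoms in one site, and each qubit undergoes its gates in the order of the stages. Every mapping is an execution.

\begin{lemma}
\label{lem:heap}
There is a constant $A\geq1$, depending only on $c$, with the following property. Let $T,P\geq0$ be integers and $M=T+N+N_g$. The number of circuits of $\cR(N,D)$ that have an execution, on some layout, with at most $T$ transfers and at most $P$ PTOs is at most
\[
N!\,\big(A(1+NP/M)\big)^M.
\]
\end{lemma}

\begin{proof}
Fix an execution with $T'\leq T$ transfers and $P'\leq P$ PTOs. We may assume that no PTO is empty, so $P'\leq T'$. The PTOs occur at times $1,\dots,P'$. By convention, all atoms arrive in their initial slots at time $0$ and depart at time $P'+1$.

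\emph{Pieces.} A \emph{stay} is the period from the arrival of an atom in a slot to its next departure. This arrival and this departure are the two \emph{events} of the stay. There are $T'+N$ stays, of total duration $N(P'+1)$. Link two stays if a gate acts on their atoms during both, and call the connected components \emph{pieces}. Each piece lies in one site. There are at least $T'+N-N_g$ pieces.

Sort the events of each piece by time, and call the differences between consecutive times \emph{gaps}. The total number of gaps is at most
\[
2(T'+N)-(T'+N-N_g)\leq M.
\]
Linked stays overlap in time, so the duration of a piece is at most the sum of the durations of its stays. All gaps together therefore add up to at most $N(P+1)$.

\emph{Lists.} The \emph{type} of an event records whether it is an arrival or a departure, together with the offsets $(f,f')$ of the source and target slots of its transfer. At times $0$ and $P'+1$, take both offsets equal to that of the occupied slot. The events with the same time and type form a \emph{list}. They occur in distinct slots with the same offset, hence in distinct sites. Order each list by the lexicographic order of the site centers. A piece has at most one event in each list.

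A PTO preserves the lexicographic order of slots, and slots with equal offsets are ordered as their centers. So for $1\leq j\leq P'$, the departure of a given rank in the list $(j,f,f')$ and the arrival of the same rank in the list $(j,f,f')$ belong to the same transfer.

The \emph{word} of a piece gives its events and gates in chronological order, with departures before arrivals at equal times. An event is written as its type, and a gate as the offsets of its two atoms. Suppose that we know the words, the time and rank of each event, and the names of the qubits in the lists of time $0$. We can then follow each qubit. From an arrival, read the gates on that slot until the next departure from it, and then jump to the arrival of the same rank. This gives the successive partners of every qubit, and so determines the circuit.

\emph{Encoding.} We delete the pieces one by one. The \emph{front} of a list is its first event that has not been deleted. To \emph{visit} a nonempty list, take the piece containing its front and do the following.
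\begin{enumerate}
\item Write the word of the piece, with this front event marked and an end symbol. Append the gaps of the piece to a separate sequence.
\item Take the other events of the piece in order. While the current event is not the front of its list, write $1$ and visit that list. Then write $0$.
\item Delete the events of the piece from their lists.
\end{enumerate}
The encoder first writes $P'$ in unary. It then takes the $2c^2(P'+2)$ possible lists in a fixed order. While the current list is nonempty, it writes $1$ and visits it. Then it writes $0$.

A nested visit always reaches a piece whose site is strictly smaller than that of the piece that called it. Hence it never reaches a piece whose visit is in progress. The procedure terminates and visits each piece exactly once. An event that has become a front remains one until its own piece is deleted. So in step 3, all events of the piece are fronts.

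The decoder can replay this procedure. At each visit it knows the visited list, hence the time of the marked event. The gaps give the times of the other events, and the word gives their types, so their lists are known. The bits indicate the nested visits. In step 3, the rank of an event is one plus the number of events already deleted from its list. All words, times and ranks are thus recovered.

\emph{Counting.} The words have $2(T'+N)+N_g$ letters in total. There is one end symbol and one bit $1$ per piece, and at most one bit $0$ per event and per list. As $P'\leq T'$, the written string has length $O(M)$ over an alphabet of size $O(c^2)$. The gap sequence, padded with zeros, consists of $M$ nonnegative integers with sum at most $N(P+1)$. There are $\binom{N(P+1)+M}M$ such sequences, and at most $N!$ ways to name the qubits. The lemma follows from \eqref{eq:binom} and $N\leq M$.
\end{proof}

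\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $B=768A^2$ and $\tau_0=\log N/\log B-1$. For large $N$ we have $\tau_0\geq1$.

First suppose $\tau\leq\tau_0$, and put $\kappa=N^{1/(\tau+1)}/B$, so that $1\leq\kappa\leq N$. We count the circuits that have an execution with
\begin{equation}
\label{eq:budget}
T\leq\tau N_g,\qquad P\leq\kappa(\tau+1)N_g/N.
\end{equation}
The bound of Lemma~\ref{lem:heap} increases with $M$, so we may use $M=(\tau+1)N_g+N$. Then $NP/M\leq\kappa$. Using $N!\leq4^{N_g}$ and $(2A\kappa)^N\leq(8A)^{N_g}$, the count is at most
\[
(32A)^{N_g}(2A\kappa)^{(\tau+1)N_g}
\leq12^{-N_g}(B\kappa)^{(\tau+1)N_g}=(N/12)^{N_g}.
\]
By \eqref{eq:count}, this is at most a fraction $2^{-N_g}$ of $\cR(N,D)$. Since $\lambda_q\leq N_g$, for all other circuits $T\leq\tau\lambda_q$ implies
\[
P>\frac{(\tau+1)(D+1)}{2B}\,N^{1/(\tau+1)}.
\]

Now suppose $\tau_0<\tau\leq\log_2N$. An execution with $P\leq\tau_0N_g/N$ has $T\leq NP\leq\tau_0N_g$, so it satisfies \eqref{eq:budget} with $\tau_0$ in place of $\tau$ and $\kappa=1$. For almost every circuit, all executions therefore have $P>\tau_0(D+1)/2=\Omega(D\log N)$. This suffices, because $\tau N^{1/(\tau+1)}\leq B\log_2N$ in this range.
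\end{proof}

\section{Counting Mappings On Finite Grids}
\label{app:grid}

Both proofs rest on the following consequence of \eqref{eq:aod}. Consider some transfers of one PTO whose sources are known. Their targets are determined by the \emph{set} of their target $x$-coordinates and the \emph{set} of their target $y$-coordinates. Indeed, along each axis, the $j$-th smallest distinct source coordinate is sent to the $j$-th smallest distinct target coordinate.

\begin{proof}[Proof of Theorem~\ref{thm:square}(b)]
Let $L=O(\sqrt N)$ be the side, $T_0=tN_g$, and $k=\varepsilon N^{1/t}\leq\sqrt N$, where $0<\varepsilon\leq1$ is chosen below. Consider a mapping with $T\leq T_0$ and at most $P=\lfloor kD\rfloor$ PTOs. Its circuit is determined by the following data.
\begin{enumerate}
\item The initial slots with their offsets, and the number of PTOs in each transition. There are at most $(cL^2)^N2^{P+D}=2^{O(N_g)}$ choices.
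\item The atoms carried by each PTO and the offsets of their targets. There are at most $\binom{NP}{\leq T_0}c^{T_0}$ choices.
\item The sets of target coordinates of each PTO. There are at most $\binom{LP}{\leq T_0}^2$ choices.
\end{enumerate}
We have $NP/T_0\leq2k$ and $LP/T_0\leq2Lk/N=O(1)$. By \eqref{eq:binom}, there are at most $\big(B(1+2k)^t\big)^{N_g}$ such circuits, for a constant $B$ independent of $\varepsilon$. For small $\varepsilon$ and large $N$, this is at most $(N/12)^{N_g}$. The claim follows from \eqref{eq:count} and $\lambda_q\leq N_g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dist}(b)]
Put $V=nD$ and $k=\varepsilon n\ell^{-2/3}$. The constants $0<\varepsilon\leq1$ and $K\geq1$ are chosen below. We count the circuits that have a mapping with $T=\lambda_q$, $\Delta\leq\ell V$ and at most $P=\lfloor kD\rfloor\leq V$ PTOs. By Lemma~\ref{lem:fixed}, such a mapping uses a fixed set $X$ of $n$ sites and has at most $V$ transfers.

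Tile the plane with boxes of side $\lceil\ell\rceil$, and assign each site to the box containing its center. A box is \emph{heavy} if it contains more than $n/K$ sites of $X$, and \emph{light} otherwise. There are fewer than $K$ heavy boxes. A transfer is heavy or light according to its target box. We describe the mapping in five steps.
\begin{enumerate}
\item Give $X$ and the initial slots. There are at most $N^{4n}(cn)^N=2^{O(V)}$ choices, because the side is at most $N^2$ and $D\geq\log_2N$.
\item Give the number of PTOs in each transition. For each transition and each site, say whether the site sends an atom, and give the source and target offsets. There are $2^{O(V)}$ choices.
\item For each transfer, give the integer vector from its source box to its target box. For a transfer of length $d$, this vector has $\ell_1$-norm $O(1+d/\ell)$. These norms add up to $O(V)$, so a unary code has $2^{O(V)}$ possible values.
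\item For each light transfer, give its target site in the target box. There are at most $n/K$ choices per transfer.
\item Let $U\leq V$ be the number of heavy transfers. Give the PTO of each, as a subset of $\{1,\dots,P\}\times X$. For each PTO, give the two sets of target coordinates of its heavy transfers. Along each axis, these coordinates belong to a known set of size at most $\Lambda=O(K\ell)$. There are at most $\binom{nP}{\leq U}\binom{\Lambda P}{\leq U}^2$ choices.
\end{enumerate}
These data determine the positions at all stages, hence the circuit. The first three steps have at most $B^V$ choices, where $B\geq1$ does not depend on $K$ or $\varepsilon$.

For $1\leq U\leq V$, inequality \eqref{eq:binom} gives
\[
\binom a{\leq U}\leq\Big(\frac{eV}U\Big)^U\Big(1+\frac aV\Big)^U\leq e^V\Big(1+\frac aV\Big)^U,
\]
and the resulting bound also holds for $U=0$. Since $nP/V\leq k$ and $\Lambda P/V\leq\Lambda k/n$, the number of circuits is at most
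\begin{equation}
\label{eq:last}
(e^3B)^V\,\max\Big\{\frac nK,\;(1+k)\Big(1+\frac{\Lambda k}n\Big)^2\Big\}^V.
\end{equation}
Choose $K=2e^4B$. We have $(1+\Lambda k/n)^2=O(K^2\ell^{2/3})$, so the second entry of the maximum is $O\big(K^2(\ell^{2/3}+\varepsilon n)\big)$. As $\ell^{2/3}\leq\sqrt N$, it is at most $n/K$ for small $\varepsilon$ and large $N$. Then \eqref{eq:last} is at most $(n/(2e))^V$. By \eqref{eq:count}, this is at most a fraction $2^{-V}$ of $\cR(N,D)$. All other circuits need more than $kD=\Omega(DN\ell^{-2/3})$ PTOs.

It remains to treat the mappings of \cite{GLT}. Their positions at the stages follow maximum weighted matchings, so they also use a fixed set $X$ and one permutation of $X$ per transition. Every move is a single transfer, except for one move in each cycle of the digraph of moves on the slots. A site sends and receives at most one atom, so each such cycle runs through an entire cycle of the permutation. There is thus at most one exceptional move per cycle of the permutation.

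Flag the exceptional moves in step 2, which costs a further factor $2^V$, and omit them from steps 3 to 5. Their target sites are still determined, because a cycle with one edge removed is a path whose ends identify that edge. The count is unchanged apart from the constant $B$.
\end{proof}

\end{document}
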